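\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The critical value of the threshold contact process on high-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the threshold-$\theta$ contact process, occupied sites become vacant at rate $1$, and vacant sites with at least $\theta$ occupied neighbours become occupied at rate $\lambda$. For fixed $\theta\ge2$, Fontes and Schonmann showed that the critical value $\lambda_c$ on regular trees of large degree agrees asymptotically with the mean-field prediction. On $\Z^d$, Mountford and Schonmann showed that $\lambda_c\to0$ as $d\to\infty$. We determine the asymptotics on the lattice:
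\[
\lim_{d\to\infty}2d\,\lambda_c(\Z^d,\theta)=\min_{v>0}\frac{v^2}{2\,\E(\Po(v)-\theta)_+}.
\]
This constant is strictly larger than the mean-field one. We also find the limit of the rescaled equilibrium density, which jumps at this point. The proof adapts a dominating process from the study of majority bootstrap percolation on high-dimensional graphs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

The \emph{threshold-$\theta$ contact process} models a population in which a birth requires $\theta$ parents. Each site of a graph is occupied or vacant, and a site is \emph{eligible} if at least $\theta$ of its neighbours are occupied. Occupied sites become vacant at rate $1$, and vacant eligible sites become occupied at rate $\lambda$. Without the deaths, this is $\theta$-neighbour bootstrap percolation in continuous time.

Start the process on a transitive graph with all sites occupied. The probability that a given site is occupied decreases in time to a limit $\rho(\lambda)$, and the \emph{critical value} is
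\[
\lambda_c:=\inf\{\lambda:\rho(\lambda)>0\}.
\]
For $\theta=1$ the process is additive and can be studied by duality. For $\theta\ge2$ it behaves very differently. For example, a finite population on $\Z^d$ cannot leave a box which contains it, and so dies out for every $\lambda$.

There is a natural prediction for $\lambda_c$ when the degree $\Delta$ is large. Suppose that $\lambda=\beta/\Delta$ and that sites are occupied independently with probability $v/\Delta$. Then $v$ should evolve according to
\[
v'=-v+\beta g(v),\qquad\text{where}\quad g(v):=\PP[\Po(v)\ge\theta]
\]
and $\Po(v)$ is a Poisson variable of mean $v$. This equation has a positive equilibrium exactly when $\beta$ is at least
\[
\beta^{\rm mf}_\theta:=\min_{v>0}\frac{v}{g(v)}.
\]
Fontes and Schonmann confirmed the prediction on the $\Delta$-regular tree $\mathbb T_\Delta$.

\begin{theorem}[\cite{FS}]\label{t:FS}
For each $\theta\ge2$, we have $\Delta\,\lambda_c(\mathbb T_\Delta,\theta)\to\beta^{\rm mf}_\theta$ as $\Delta\to\infty$.
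\end{theorem}

Chatterjee and Durrett~\cite{CD} later showed that a discrete-time version has a discontinuous transition on trees and random regular graphs. The lattice is harder, because a large vacant region has a comparatively small boundary through which to be refilled. Here Mountford and Schonmann proved the following.

\begin{theorem}[\cite{MS}]\label{t:MS}
For each $\theta\ge2$, we have $\lambda_c(\Z^d,\theta)\to0$ as $d\to\infty$.
\end{theorem}

This leaves the problem of finding the asymptotics of $\lambda_c(\Z^d,\theta)$, and in particular of deciding whether Theorem~\ref{t:FS} extends to the lattice. To our knowledge it has remained open.

\subsection{Main Results}

We solve this problem for every $\theta\ge2$. Let
\[
G(v):=\int_0^vg(s)\,ds=\E(\Po(v)-\theta)_+\qquad\text{and}\qquad\beta_\theta:=\min_{v>0}\frac{v^2}{2G(v)},
\]
and let $v_+(\beta)$ be the largest solution of $v=\beta g(v)$.

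\begin{theorem}\label{t:main}
Fix $\theta\ge2$ and $\beta>0$, and consider the threshold-$\theta$ contact process on $\Z^d$ with $\lambda=\beta/(2d)$.
\begin{enumerate}
\item[(a)] If $\beta>\beta_\theta$, then $2d\,\rho(\lambda)\to v_+(\beta)>0$ as $d\to\infty$.
\item[(b)] If $\beta<\beta_\theta$, then $\rho(\lambda)=0$ for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

We have $g(s)\le s/\beta_\theta^{\rm mf}$, with strict inequality for small $s>0$. Integrating gives $\beta_\theta>\beta_\theta^{\rm mf}$, so the mean-field prediction fails on the lattice.

\begin{corollary}
For each $\theta\ge2$,
\[
\lim_{d\to\infty}2d\,\lambda_c(\Z^d,\theta)=\beta_\theta>\beta_\theta^{\rm mf}.
\]
\end{corollary}

For instance, $\beta_2\approx3.588$ and $\beta_3\approx5.755$, whereas $\beta^{\rm mf}_2\approx3.351$ and $\beta^{\rm mf}_3\approx5.149$.

The constant $\beta_\theta$ is given by an equal-area rule: it is the value of $\beta$ at which $\beta g(s)-s$ has integral zero over $[0,v_+]$. Durrett and Neuhauser~\cite{DN} obtained a rule of this kind for particle systems with fast stirring, which converge to a reaction--diffusion equation. Wang, Liu and Evans~\cite{WLE} studied interfaces of a related model in high dimensions by non-rigorous methods. A similar shift of the threshold occurs in spatially coupled codes and hypergraphs~\cite{KRU,Wal}.

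\subsection{Proof Techniques}

Our starting point is the work of Collares, Erde, Geisler and Kang~\cite{CEGK} on majority bootstrap percolation, which develops a method of Balogh, Bollob\'as and Morris~\cite{BBM}. Its key idea is to dominate a threshold process by one whose threshold is lowered at first and then raised in each round. A vertex which joins this process late has many neighbours which joined one round earlier. In high dimensions this produces a large witness on a sphere. Splitting the sphere into well-separated classes turns a weak local estimate into a super-exponential one. Related arguments appear in~\cite{Mor,KP}.

We apply this idea in space-time, to the places where the mean-field equation fails. We first show that these \emph{faults} have probability $o(1)$. That is too weak for a contour argument. However, a bounded number of rounds of the dominating process absorbs the faults, apart from a set of density at most $\exp(-d^5)$.

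We then discretise the local density into levels, which gives a threshold rule on a periodic graph. The equal-area rule becomes Hakimi's condition~\cite{Hak} for this graph to have an orientation with given bounds on the out-degrees. A link between orientability and propagating fronts also underlies~\cite{Wal}. Along a suitable acyclic orientation the remaining errors are eroded, by a version of Toom's argument~\cite{Toom}. This proves survival.

For extinction we must show that a finite region of low density grows in every direction. In many directions an interface can only advance by nucleating a new layer. We use an induction over lower-dimensional slices, in the spirit of Schonmann~\cite{Sch} and of the projections in~\cite{CEGK}. Linear programming duality supplies the shape of the growing region. Finally, a decision tree inequality shows that a small limiting density forces extinction at slightly smaller $\lambda$.

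Sections~\ref{s:prelim} and~\ref{s:network} contain the probabilistic and combinatorial tools, and Section~\ref{s:reduction} reduces the process to a threshold rule. We prove the two parts of Theorem~\ref{t:main} in Sections~\ref{s:survival} and~\ref{s:extinction}, using four lemmas which are proved in Sections~\ref{s:faults}--\ref{s:growth}. Section~\ref{s:discussion} lists some open questions.

\section{Preliminaries}\label{s:prelim}

We fix $\theta\ge2$ and $\beta>0$, and put $\lambda=\beta/(2d)$. Unless stated otherwise, $d$ is large, asymptotics are as $d\to\infty$, and constants do not depend on $d$. We write $|x|$ for the Euclidean norm, but distances and balls $B(x,K)$ in $\Z^d$ refer to the graph metric. The function $g$ is increasing and $1$-Lipschitz, and $g(s)\le s^2$.

Let $P$ be the transition operator of simple random walk, so $Pf(x)=\frac1{2d}\sum_{y\sim x}f(y)$. Odd return probabilities vanish and even ones decrease, so
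\begin{equation}\label{e:return}
P^j(x,x)\le P^4(x,x)\le3/(2d)^2\qquad\text{for all }j\ge3.
\end{equation}

We use the usual graphical construction; see~\cite{Lig} for background. Each site carries Poisson processes of \emph{death marks}, of rate $1$, and \emph{birth marks}, of rate $\lambda$. Let $\eta_t$ be the configuration, $N_t(x)$ the number of occupied neighbours of $x$, and $f_t(x)$ the indicator that $N_t(x)\ge\theta$. A death mark vacates its site, and a birth mark occupies its site if $f_t=1$ there.

Let $\pi(\lambda):=\lim_{t\to\infty}\E f_t(0)$ for the fully occupied start. In equilibrium births balance deaths, so $\lambda(\pi-\rho)\le\rho\le\lambda\pi$. Hence
\begin{equation}\label{e:rhopi}
\frac{\beta\pi}{1+\lambda}\le2d\rho\le\beta\pi.
\end{equation}

We need two variants of the process. In a \emph{damped} process, the birth marks are deleted on a deterministic finite union of sets $\{x\}\times[s,t]$. In a \emph{primed} process, we redefine $f_t\equiv1$ for $t<t_0$, where $t_0\ge0$ is deterministic. Both classes contain the original process and are closed under time shifts.

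\subsection{Probabilistic tools}

The first tool is the Stein--Chen bound for associated variables.

\begin{lemma}[{\cite[Chapter 2]{BHJ}}]\label{l:stein}
Let $I_1,\dots,I_n$ be associated indicator variables with sum $N$. The total variation distance between $N$ and $\Po(\E N)$ is at most $\max_i\E I_i+\sum_{i\ne j}\Cov(I_i,I_j)$.
\end{lemma}

Next, consider a spin system on finitely many sites with a deterministic start, whose flip rates $c_s(w,\eta)$ are piecewise constant in the time $s$. For a function $F$, let $F_s(\eta):=\E[F(\eta_t)\mid\eta_s=\eta]$, and let $\partial_w$ denote the change caused by flipping $w$. Differentiating $\E[F_s(\eta_s)F'_s(\eta_s)]$ in $s$ gives the standard identity
\begin{equation}\label{e:cov}
\Cov\bigl(F(\eta_t),F'(\eta_t)\bigr)=\int_0^t\sum_w\E\bigl[c_s(w,\eta_s)\,\partial_wF_s(\eta_s)\,\partial_wF'_s(\eta_s)\bigr]\,ds
\end{equation}
for any two functions $F$ and $F'$. Finally, we need the following inequality.

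\begin{lemma}[\cite{OSSS}]\label{l:OSSS}
Let $F$ be a $\{0,1\}$-valued function of finitely many independent bits, where bit $i$ has mean $p_i$. If a randomised decision tree determines $F$ and queries each bit with probability at most $\delta$, then
\[
\Var F\le2\delta\sum_ip_i(1-p_i)\,\PP[i\text{ is pivotal}].
\]
\end{lemma}

\section{Orientations of periodic networks}\label{s:network}

A \emph{network} has vertex set $\Z^d\times[m]$, where $(x,k)$ and $(y,l)$ are adjacent whenever $x\sim y$. We call $k$ the \emph{type} of $(x,k)$. Each type has a real \emph{capacity} $r_k$, and we require that
\begin{equation}\label{e:hall}
\sum_{k\in I}r_k\ge d|I|^2\qquad\text{for all }I\subseteq[m].
\end{equation}

An \emph{arc} $\alpha=(k,l,e)$, where $e\in\{\pm e_1,\dots,\pm e_d\}$, stands for all the directed edges from $(x,k)$ to $(x+e,l)$. It \emph{leaves} $k$, and its reverse is $\bar\alpha=(l,k,-e)$. A function $\psi(x,k)=u\cdot x+c_k$ is called \emph{affine}, and we put $\nabla\psi(\alpha):=u\cdot e+c_l-c_k$.

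An \emph{orientation} is a set of arcs of the form $\tau=\{\alpha:\nabla\psi(\alpha)>0\}$ with $\psi$ affine. Arcs and edges on which $\nabla\psi=0$ are \emph{$\tau$-free}, and the components of the graph of $\tau$-free edges are the \emph{$\tau$-slices}. A neighbour $w$ of $v$ is a \emph{$\tau$-predecessor} of $v$ if $\psi(w)<\psi(v)$.

If two vertices of a slice have the same type, then the translation between them preserves the slice. Hence a finite slice has at most $m$ vertices. Moreover, every slice is a connected periodic graph, so two of its vertices $(x,k)$ and $(y,l)$ are joined by a free path of length $O_{d,m}(1+|x-y|)$.

A \emph{weighting} gives each arc a weight $\omega(\alpha)\in[0,1]$ such that $\omega(\alpha)+\omega(\bar\alpha)=1$, and such that the arcs leaving each type $k$ have total weight at most $r_k$. An orientation $\tau$ is \emph{feasible} if some weighting equals $1$ on $\tau$. There are $d|I|^2$ pairs $\{\alpha,\bar\alpha\}$ with both types in $I$. So \eqref{e:hall} and the fractional form of Hall's theorem show that a weighting exists. In other words, the empty orientation is feasible.

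The next lemma refines a feasible orientation in any given direction.

\begin{lemma}\label{l:refine}
Let $\tau$ be feasible. There is a map $c\colon\R^d\to[0,\infty)^m$ with $c(0)=0$ and $\|c(u)-c(u')\|_\infty\le m\|u-u'\|_\infty$ such that the following holds for $\psi_u(x,k):=u\cdot x+c_k(u)$. For each $u$, some weighting equals $1$ on $\tau$ and on every $\tau$-free arc with $\nabla\psi_u>0$.
\end{lemma}

\begin{proof}
Among the weightings equal to $1$ on $\tau$, maximise the sum of $\omega(\alpha)\,u\cdot e$ over the free arcs $\alpha=(k,l,e)$. Give the capacity constraint of type $k$ the multiplier $2c_k\ge0$. A free pair $\{\alpha,\bar\alpha\}$ then contributes
\[
\max\{u\cdot e-2c_k,\,-u\cdot e-2c_l\}=|u\cdot e+c_l-c_k|-c_k-c_l
\]
to the dual objective. So this objective is the sum of $|u\cdot e+c_l-c_k|$ over the free pairs, plus a linear function of $c$ which does not depend on $u$. Let $c(u)$ be a minimiser with the least coordinate sum. Then $c(0)=0$, and by complementary slackness any optimal weighting has the required property.

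Let $\Delta=\|u-u'\|_\infty$ and $\xi=c(u)-c(u')$, and suppose that $\max_k\xi_k>m\Delta$. The numbers $0,\xi_1,\dots,\xi_m$ then leave a gap longer than $\Delta$ above $0$. So there is a non-empty $I\subseteq[m]$ on which $\xi>0$, with $\xi_k-\xi_l>\Delta$ for $k\in I$ and $l\notin I$. In particular, $\nabla\psi_u>\nabla\psi_{u'}$ on each arc which enters $I$ from outside.

Decrease $c(u)$ and increase $c(u')$ on $I$ by the same small amount. On each such arc the two gradients move towards each other, so the sum of the two dual objectives does not increase. Both vectors therefore remain minimisers, contradicting the choice of $c(u)$. The Lipschitz bound follows by symmetry.
\end{proof}

If $\tau$ is given by $\psi$, and $\psi'$ is affine, then
\begin{equation}\label{e:extend}
\tau\cup\{\alpha\text{ $\tau$-free}:\nabla\psi'(\alpha)>0\}
\end{equation}
is again an orientation, given by $\psi+t\psi'$ for small $t>0$. A \emph{sweep} is a feasible orientation whose slices are all finite.

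\begin{lemma}\label{l:sweep}
Every feasible orientation is contained in a sweep. Every sweep $\sigma$ has the following properties.
\begin{enumerate}
\item[(i)] All but at most $r_k+m$ neighbours of a vertex of type $k$ are its $\sigma$-predecessors.
\item[(ii)] It is given by an affine function whose coefficients are integers bounded in terms of $m$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi'=\psi_u$ in \eqref{e:extend}, where the coordinates of $u$ are rationally independent. The result is feasible by Lemma~\ref{l:refine}. Since $\psi_u$ is constant on its slices, each has at most one vertex of each type.

For (i), at most $r_k$ arcs of $\sigma$ leave $k$,`and a vertex has at most $m$ neighbours in its slice. For (ii), group the coordinates $i$ according to the signs of all the numbers $u_i+c_l-c_k$. We may take $u_i$ to be constant on each of the at most $3^{m^2}$ groups. The sign conditions then form one of a bounded number of solvable homogeneous systems of equations and strict inequalities with integer coefficients. Each has an integer solution.
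\end{proof}

\section{Reduction to a network}\label{s:reduction}

All probability bounds in this section are uniform over the initial configuration and over the damping or priming.

\subsection{Faults}

Let $h>0$, $J\in\N$ and $T=Jh$. For $t\ge T$ we measure the local density by
\[
b_t(x):=\beta\int_0^Te^{-s}Pf_{t-s}(x)\,ds\in[0,\beta].
\]
A \emph{cell} is a pair $(x,n)$ with $x\in\Z^d$ and an integer \emph{time} $n\ge J$. Its \emph{parents} are the cells $(y,n-j)$ with $y\sim x$ and $j\in[J]$. The distance between $(x,n)$ and $(x',n')$ is $\|x-x'\|_1+|n-n'|$.

Let $L:=\lceil2h^{-1}\log d\rceil$. Given $\eps>0$, a cell $(x,n)$ with $n\ge L$ is a \emph{fault} if
\begin{align}
b_{nh}(x)&>\max_{j\in[J]}\beta Pg(b_{(n-j)h})(x)+\eps&&\text{in the damped case},\label{e:faultD}\\
b_{nh}(x)&<\min_{j\in[J]}\beta Pg(b_{(n-j)h})(x)-\eps&&\text{in the primed case}.\label{e:faultP}
\end{align}
Let $W$ be the set of faults. The following estimate is proved in Section~\ref{s:faults}.

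\begin{lemma}\label{l:faults}
For each $\eps>0$ there are constants $h$, $J$ and $K$, with $\beta e^{-T}\le\eps$, and a sequence $\delta=\delta(d)\to0$ such that, in both cases,
\[
\PP[U\times\{n\}\subseteq W]\le\delta^{|U|}
\]
for every $n$ and every finite set $U\subseteq\Z^d$ with pairwise distances greater than $2K$.
\end{lemma}

\subsection{Levels}

Let $M$ be a large constant, apply Lemma~\ref{l:faults} with $\eps=\beta/M$, and put $s_k:=g^{-1}(k/M)$ for $1\le k<M$. We use the conjugate function
\[
G^*(y):=\int_0^yg^{-1}=\sup_{v\ge0}\bigl(vy-G(v)\bigr),
\]
which is continuous on $[0,1]$. Since $g^{-1}$ is increasing,
\begin{equation}\label{e:riemann}
G^*(j/M)\le\frac1M\sum_{k\le j}s_k\le G^*((j+1)/M).
\end{equation}
A \emph{point} is a triple $(x,k,n)$, consisting of a vertex of a network and a time. Its cell is $(x,n)$, and distances between points are distances between their cells. On each side of $\beta_\theta$ we now choose a network and declare some points to be \emph{wrong}.

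\smallskip\noindent\textbf{The case $\beta<\beta_\theta$.} We consider damped processes. Let $m=M-1$, call $(x,k,n)$ wrong if $b_{nh}(x)>s_k$, and set
\[
r_k:=2d(Ms_k/\beta-3).
\]
From $G(v)\le v^2/(2\beta_\theta)$ we get $G^*(y)\ge\beta_\theta y^2/2$, and from $g(s)\le s^2$ we get $G^*(y)\ge\frac23y^{3/2}$. A convex combination of these gives $G^*(y)/\beta\ge y^2/2+cy^{3/2}$, with $c>0$ independent of $M$. So if $|I|=j$ and $M$ is large, then \eqref{e:riemann} gives
\[
\sum_{k\in I}r_k\ge dj^2+2d\bigl(cM^{1/2}j^{3/2}-3j\bigr)\ge dj^2,
\]
which is \eqref{e:hall}.

\smallskip\noindent\textbf{The case $\beta>\beta_\theta$.} We consider primed processes. Let $m$ maximise
\begin{equation}\label{e:energy}
j^2-2\sum_{k\le j}(Ms_k/\beta+2)
\end{equation}
over $0\le j<M$. Call $(x,k,n)$ wrong if $b_{nh}(x)\le s_k$, and set
\[
r_k:=2d(m-Ms_k/\beta-2).
\]
If $|I|=j$, then comparing \eqref{e:energy} at $m$ and $m-j$ gives
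\[
\sum_{k\in I}r_k\ge2dmj-d\bigl(m^2-(m-j)^2\bigr)=dj^2,
\]
which is again \eqref{e:hall}.

After division by $M^2$, the expression \eqref{e:energy} converges uniformly to $y^2-2G^*(y)/\beta$ as $M\to\infty$, where $y=j/M$. This limit is positive somewhere. Indeed, some $v$ has $G(v)>v^2/(2\beta)$, and then $y=g(v)$ satisfies $G^*(y)=vy-G(v)<\beta y^2/2$. The derivative of the limit at $y=g(v)$ has the sign of $\beta g(v)-v$. Since $g$ is first convex and then concave, with $g'(0)=0$, this sign is negative, then positive, then negative. So the unique maximum is at $g(v_+)$. It follows that $m\ge1$ for large $M$, and that
\begin{equation}\label{e:sm}
s_m\to v_+(\beta)\qquad\text{as }M\to\infty.
\end{equation}

\smallskip
If $\nu$ of the levels $s_k$ are less than $b$, then $\nu/M\le g(b)\le(\nu+1)/M$. Inserting this into the negations of \eqref{e:faultD} and \eqref{e:faultP} gives the same rule in both cases.
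\begin{itemize}
\item[(R)] If $(x,k,n)$ is wrong, $n\ge L$ and $(x,n)\notin W$, then at one of the times $n-1,\dots,n-J$ at least $r_k+2d$ neighbours of $(x,k)$ are wrong.
\end{itemize}

\subsection{The dominating process}

We spend half of the slack $2d$ in (R) over a bounded number of rounds, following~\cite{BBM,CEGK}. Let $q:=2K+6$ and $\gamma:=d/(qm)$. Put $W_0:=W$ and
\[
W_{i+1}:=W_i\cup\{\text{cells with at least $(i+1)\gamma$ parents in }W_i\},
\]
and let
\[
X:=W_{q-1}\qquad\text{and}\qquad Y:=W_q\setminus W_{q-1}.
\]
By Lemma~\ref{l:faults} and Markov's inequality, every cell satisfies
\begin{equation}\label{e:X}
\PP[(x,n)\in X]\le(1+2dJ/\gamma)^q\delta=o(1).
\end{equation}
A point is \emph{bad} if it is wrong and its cell is not in $X$.

Let $\sigma$ be a sweep. The \emph{$\sigma$-parents} of $(x,k,n)$ are the points $(y,l,n-j)$ such that $j\in[J]$ and $(y,l)$ is a $\sigma$-predecessor of $(x,k)$. Each lies \emph{along} the coordinate axis parallel to $y-x$. Recursively in time, call a point a \emph{$\sigma$-hole} if its cell is in $Y$, or if it has $\sigma$-parents along two different axes which are $\sigma$-holes. Let $\cB_\sigma$ be the set of bad points which are not $\sigma$-holes.

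\begin{lemma}\label{l:parent}
Every point of $\cB_\sigma$ with time $n\ge L$ has a $\sigma$-parent in $\cB_\sigma$.
\end{lemma}

\begin{proof}
The cell of the point is not in $X\cup Y=W_q$. So it is not a fault, and it has fewer than $q\gamma=d/m$ parents in $X$. By (R), at least $r_k+d$ neighbours are bad at one of the previous $J$ times. At most $r_k+m$ of these are not $\sigma$-predecessors, by Lemma~\ref{l:sweep}. At most $2m$ of the rest are $\sigma$-holes, since those lie along a single axis. As $d>3m$, one remains.
\end{proof}

A \emph{backward path} is a sequence of points in which the cell of each point is a parent of the previous cell. We prove the next lemma in Section~\ref{s:dominating}.

\begin{lemma}\label{l:holes}
There is a constant $c>0$ such that, for every sweep $\sigma$ and every $\ell\ge1$, the probability that a given point starts a backward path of $\ell$ $\sigma$-holes is at most $e^{-cd\ell}$.
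\end{lemma}

\section{Proof of the survival statement of Theorem~\ref{t:main}}\label{s:survival}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Prime the process until $t_0=Lh$. For $J\le n\le L$ we have
\[
b_{nh}\equiv\beta(1-e^{-T})\ge\beta(1-1/M)>s_m,
\]
where the last inequality holds because $r_m>0$. So no point is wrong at these times. Fix a sweep $\sigma$. By Lemma~\ref{l:parent}, the set $\cB_\sigma$ has no earliest point, and hence is empty.

By \eqref{e:X} and Lemma~\ref{l:holes} with $\ell=1$, we get $\PP[b_{nh}(0)\le s_m]=o(1)$ uniformly in $n$. After time $t_0$ the primed process is dominated by the ordinary process with fully occupied start. Therefore
\[
\beta\pi\ge\limsup_{n\to\infty}\E b_{nh}(0)\ge s_m-o(1).
\]
Letting $M\to\infty$ and using \eqref{e:sm} gives $\liminf_d\beta\pi\ge v_+$.

For the upper bound, take $v_+<v<\beta$, and let $\eps$ be so small that $\beta g(s)+3\eps\le s$ on $[v,\beta]$. Apply the damped case of Lemma~\ref{l:faults} to the ordinary process with fully occupied start. Suppose that $s\in[v,\beta]$ satisfies
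\[
\limsup_{n\to\infty}\PP[b_{nh}(0)>s]=o(1).
\]
By Markov's inequality and \eqref{e:faultD}, the same holds with $s$ replaced by $\beta g(s)+2\eps\le s-\eps$. Starting from $s=\beta$, we reach $v$ in a bounded number of steps. Hence $\beta(1-e^{-T})\pi\le v+o(1)$, and so $\beta\pi\le v+\eps+o(1)$. Thus $\beta\pi\to v_+$, and \eqref{e:rhopi} completes the proof.
\end{proof}

\section{Proof of the extinction statement of Theorem~\ref{t:main}}\label{s:extinction}

The main step is to show that the bad points disappear, except in the holes. This is proved in Section~\ref{s:growth}.

\begin{lemma}\label{l:growth}
Let $\beta<\beta_\theta$ and fix a large $d$. For every sweep $\sigma$ and every vertex $(x,k)$, we have $\PP[(x,k,n)\in\cB_\sigma]\to0$ as $n\to\infty$.
\end{lemma}

This only shows that $\pi$ is small. To deduce that it vanishes, we need a lower bound above the critical value which is uniform in $d$. We use the method of Duminil-Copin, Raoufi and Tassion~\cite{DRT}, which Hartarsky~\cite{Har} applied to cellular automata.

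\begin{lemma}\label{l:sharp}
If $0<\lambda_1<\lambda_2\le1$ and $\pi(\lambda_1)>0$, then
\[
\pi(\lambda_2)\ge\tfrac18\bigl(1-\pi(\lambda_2)\bigr)\log(\lambda_2/\lambda_1).
\]
\end{lemma}

\begin{proof}
Use birth rate $e^r$ and death rate $e^{-r}$, which corresponds to $\lambda=e^{2r}$. Discretise time with a small step $\kappa$. At each step, each site receives independent birth and death bits with means $\kappa e^r$ and $\kappa e^{-r}$. It is occupied afterwards if it was occupied and its death bit is $0$, or if it was eligible and its birth bit is $1$. This chain is monotone, and its local marginals converge to those of the continuous process as $\kappa\to0$.

Let $\pi_t$ and $\rho_t$ be the probabilities that a site is eligible and occupied at time $t$, from the fully occupied start. Let $F$ indicate that the origin is eligible at time $t$. It depends on finitely many bits, and we query only these.

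To determine $F$, choose a grid time $s\in[0,t]$ uniformly. Run the chain from the fully occupied state at time $s$, querying death bits only at occupied sites and birth bits only at eligible sites. If the origin is not eligible at time $t$, then $F=0$ by monotonicity. Otherwise query all the bits. Each bit is queried with probability at most $2A_t$, where $A_t$ is the average of $\max\{\pi_s,\rho_s\}$ over the grid times $s\le t$. By Russo's formula and Lemma~\ref{l:OSSS},
\[
\frac{d\pi_t}{dr}=\sum_ip_i\,\PP[i\text{ is pivotal}]\ge\frac{\pi_t(1-\pi_t)}{4A_t}.
\]
Both $\pi_t$ and $A_t$ increase with $r$. Divide by $\pi_t$, integrate over $[r,r']$, and let $\kappa\to0$ and then $t\to\infty$. Regard $\pi$ as a function of $r$. Since $\rho\le\pi$ for $\lambda\le1$, we obtain
\[
\log\frac{\pi(r')}{\pi(r)}\ge(r'-r)\frac{1-\pi(r')}{4\pi(r')}
\]
whenever $r<r'\le0$ and $\pi(r)>0$. So the increasing function $\pi$ has derivative at least $(1-\pi)/4$ almost everywhere in the relevant range. Integrating proves the lemma.
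\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
By \eqref{e:X} and Lemmas~\ref{l:holes} and~\ref{l:growth},
\[
\limsup_{n\to\infty}\PP[b_{nh}(0)>s_1]=o(1).
\]
Hence $\beta(1-e^{-T})\pi\le s_1+o(1)$. Since $s_1\to0$ as $M\to\infty$, we conclude that $\pi(\beta/(2d))\to0$ for every $\beta<\beta_\theta$.

Now choose $\beta<\beta'<\beta_\theta$. If $\pi(\beta/(2d))>0$ for infinitely many $d$, then Lemma~\ref{l:sharp} bounds $\pi(\beta'/(2d))$ away from zero for these $d$. This is a contradiction, and the result follows from \eqref{e:rhopi}.
\end{proof}

\section{Faults are rare}\label{s:faults}

\begin{proof}[Proof of Lemma~\ref{l:faults}]
Choose $T$, then $h=T/J$, and then $K\ge4$, so that
\[
\beta(4\beta+2)e^{-T}\le\frac\eps3,\qquad\beta^2h\le\frac\eps3,\qquad\frac{(2T\beta)^{K-2}}{(K-2)!}\le e^{-T}.
\]

\smallskip\noindent\emph{Step 1: localisation.}
Let $n\ge L$, and shift time so that $nh$ becomes $2T$. Then $\eta_0\le\zeta$, where $\zeta$ is the current state of the process which started fully occupied and accepts every birth mark. The variables $\zeta(w)$ are independent, with means at most $\lambda+e^{2T}d^{-2}\le2\lambda$.

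For a site $x$, run the process in $B(x,K)$ from $\eta_0$, keeping all other sites occupied or keeping them all vacant. Call these processes $\eta^+$ and $\eta^-$, so that $\eta^-\le\eta\le\eta^+$, and define $f^\pm$ and $b^\pm$ accordingly. Let $F_x$ be the event \eqref{e:faultD} with $b^+$ on the left and $b^-$ on the right. In the primed case, use \eqref{e:faultP} with the opposite choice. A fault at $x$ implies $F_x$.

The event $F_x$ depends only on $\eta_0$ and the subsequent marks in $B(x,K)$, and these balls are disjoint for $x\in U$. Therefore
\[
\PP[U\times\{n\}\subseteq W]\le\prod_{x\in U}\E\Bigl[\max_{\eta_0\le\zeta}\PP[F_x\mid\eta_0]\Bigr].
\]
It suffices to show that $\PP[F_x]=o(1)$, uniformly over all choices of $\eta_0\le\zeta$ as a function of $\zeta$. A subscript $0$ will denote conditioning on $\eta_0$. We write $o_1$ for a random variable whose absolute value has mean $o(1)$, uniformly over the sites and the times $t\le2T$ involved.

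\smallskip\noindent\emph{Step 2: covariances.}
This step applies to both $\eta^+$ and $\eta^-$. A discrepancy between two copies of the process can spread to a neighbouring site only at a birth mark there. Counting chains of birth marks, a discrepancy at $w$ reaches $z$ within time $2T$ with probability at most $Q(w,z)$, where $Q:=\exp(2T\beta P)$.

The flip rate at $w$ is at most $\eta_s(w)+\lambda$, which has mean $O(1/d)$. Flipping $z$ changes $Pf_t(y)$ by at most $2dP^2(y,z)$. So for $y\in B(x,1)$, equations \eqref{e:cov} and \eqref{e:return} give
\begin{align}
\E\Var_0\bigl(Pf_t(y)\bigr)&\le O(1/d)\,(2d)^2(P^4Q^2)(y,y)=O(1/d),\label{e:var}\\
\E\sum_{z\ne z'}\Cov_0\bigl(\eta_t(z),\eta_t(z')\bigr)&\le O(1/d)\sum_{z\ne z'}Q^2(z,z')=O(1/d),\label{e:covsum}
\end{align}
where $z$ and $z'$ range over the neighbours of $y$. In \eqref{e:covsum}, the identity term of $Q^2$ does not contribute, and $\sum_{z,z'}P^j(z,z')=(2d)^2P^{j+2}(y,y)\le3$ for $j\ge1$.

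Given $\eta_0$, the variables $\eta_t(z)$ increase with the birth marks and decrease with the death marks. By Harris's inequality they are associated. For $t\ge T$ their conditional means are at most $e^{-T}+\lambda$. Put $\mu_t(y):=\E_0N_t(y)$. Lemma~\ref{l:stein} and \eqref{e:covsum} give
\begin{equation}\label{e:poisson}
\bigl|\PP_0[N_t(y)\ge\theta]-g(\mu_t(y))\bigr|\le e^{-T}+o_1\qquad\text{for }T\le t\le2T.
\end{equation}

\smallskip\noindent\emph{Step 3: the mean-field equation.}
We have
\[
\frac{d}{dt}\mu_t(y)\le-\mu_t(y)+\lambda\sum_{z\sim y}\E_0\bigl[(1-\eta_t(z))f_t(z)\bigr],
\]
with equality in the primed case. For $T\le t\le2T$, integration gives
\begin{equation}\label{e:mu}
\mu^+_t(y)\le\E_0b^+_t(y)+e^{-T}(\beta+N_0(y))\qquad\text{and}\qquad\mu^-_t(y)\ge\E_0b^-_t(y)-o_1
\end{equation}
in the damped and primed cases respectively.

If $f^+_t(z)\ne f^-_t(z)$ for some $z\in B(x,2)$, then a chain of $K-2$ birth marks ends at a neighbour of $z$. For each $z$ this has probability at most $(2T\beta)^{K-2}/(K-2)!\le e^{-T}$. Hence
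\[
\E_0b_t^+(y)-\E_0b_t^-(y)\le\beta e^{-T}.
\]
By \eqref{e:var}, both $Pf_t^\pm(y)$ and $b_t^\pm(y)$ differ from their conditional means by $o_1$. Also $PN_0(x)\le2dP^2\zeta(x)\le2\beta+o_1$, since the middle term has variance $O(1/d)$ by \eqref{e:return}. Combining these facts with \eqref{e:poisson} and \eqref{e:mu}, we get
\begin{align*}
Pf_t^+(x)&\le Pg(b_t^-)(x)+(4\beta+1)e^{-T}+o_1&&\text{in the damped case},\\
Pf_t^-(x)&\ge Pg(b_t^+)(x)-(\beta+1)e^{-T}-o_1&&\text{in the primed case}.
\end{align*}

Integrate against $\beta e^{-(2T-t)}\,dt$ over $[T,2T]$. This measure has mass $\beta-\beta e^{-T}$. Since $b^\pm_t$ is $\beta$-Lipschitz in $t$, rounding $t$ down to a multiple of $h$ on the right costs at most $\beta^2h$. The total error is at most $2\eps/3+o_1$. Hence $\PP[F_x]=o(1)$ by Markov's inequality.
\end{proof}

\section{Dominating process: holes are small}\label{s:dominating}

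We first show that the last round of the dominating process is super-exponentially rare. Let $D:=qJ+2q+2K$.

\begin{lemma}\label{l:Y}
Any $s$ given cells with pairwise distances greater than $D$ all lie in $Y$ with probability at most $\exp(-d^5s)$.
\end{lemma}

\begin{proof}
Put $W_{-1}=\varnothing$. A cell of $W_{i+1}\setminus W_i$ has at least $(i+1)\gamma$ parents in $W_i$ and at most $i\gamma$ in $W_{i-1}$. So it has at least $\gamma$ parents in $W_i\setminus W_{i-1}$.

Let $(x,n)\in Y$. There are then at least $(\gamma-2qJ)^q$ sequences of $q$ successive parents which use $q$ different axes and end at a fault. Each fault ends at most $q!J^q$ of them. So at some time $n'\in[n-qJ,n)$ there are $\Omega(d^q)$ faults on the sphere of radius $q$ about $x$.

This sphere has at most $(2d)^q$ sites. Partition it greedily into at most $(2d+1)^{2K}$ classes, each with pairwise distances greater than $2K$. Recall that $q=2K+6$. By averaging, for a small constant $c>0$, some class $U$ has $|U|\ge cd^6$ and contains at least $c|U|$ faults at time $n'$.

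For our $s$ cells, there are $d^{O(s)}$ choices of the times $n'_i$ and classes $U_i$. Fix one choice, and keep at least $s/L$ indices for which the times $n'_i$ are congruent modulo $L$. Classes at the same time are more than $2K$ apart, by the choice of $D$. Different times are at least $L$ apart, so the Markov property lets us apply Lemma~\ref{l:faults} to them in turn. The probability that each class we kept has the required number of faults is at most
\[
\prod_i2^{|U_i|}\delta^{c|U_i|}\le\exp(-cd^6s/L).
\]
Since $L=O(\log d)$, the union bound completes the proof.
\end{proof}

We combine this with a form of Toom's argument~\cite{Toom}. Our use of poles follows Berman and Simon~\cite{BS} and G\'acs~\cite{Gacs}.

\begin{lemma}\label{l:toom}
Let $d\ge2$ and $A\ge1$. Let $\Gamma$ be a finite connected graph with linearly ordered vertices, let $Z$ be a set of its vertices, and let $\chi_1,\dots,\chi_d$ be real functions on its vertices. Suppose that
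\begin{enumerate}
\item[(i)] $|\sum_i\chi_i|\le A$, and each $\chi_i$ changes by at most $A$ along an edge;
\item[(ii)] for each $i$, every $z\notin Z$ has an earlier neighbour $z'$ with $\chi_i(z')\ge\chi_i(z)+1$.
\end{enumerate}
Then any two vertices lie in a connected set $\Lambda$ with $|\Lambda|\le4dA|\Lambda\cap Z|$.
\end{lemma}

\begin{proof}
We show that any vertices $z_1,\dots,z_d$, called \emph{poles}, lie in a connected set $\Lambda$ with
\begin{equation}\label{e:toom}
|\Lambda|+\sum_i\chi_i(z_i)\le4dA|\Lambda\cap Z|-2dA.
\end{equation}
This suffices. Indeed, put $z_1$ at one of the two given vertices and the other poles at the other. The two ways of doing so give sums $\sum_i\chi_i(z_i)$ which add up to at least $-2A$, so one of them is at least $-A$.

We use induction on the number of vertices. A single vertex lies in $Z$ by (ii), and then \eqref{e:toom} is clear. Otherwise let $z$ be the last vertex. Every component of $\Gamma-z$ satisfies the hypotheses.

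Move each pole at $z$ to a neighbour. If $z\notin Z$, use (ii), so that each move increases the sum by at least $1$. If $z\in Z$, move the poles arbitrarily, which decreases the sum by at most $dA$. Let $\Gamma_1,\dots,\Gamma_p$ be the components of $\Gamma-z$ which now contain poles.

If $p=1$, apply induction in $\Gamma_1$, and add $z$ to $\Lambda$ if some pole was moved. This preserves \eqref{e:toom}, because either the moves increased the sum or $z$ adds $4dA$ to the right-hand side.

If $p\ge2$, complete the set of poles in each $\Gamma_j$ by placing the missing ones at a neighbour of $z$. This creates $p-1$ new poles of each index. By (i), their values add up to at least $-(p-1)(d+1)A$. Apply induction in each $\Gamma_j$, and let $\Lambda$ consist of $z$ and the resulting sets. It is connected. Adding the $p$ inequalities gives \eqref{e:toom}, since $1+(p-1)(d+1)A\le2dA(p-1)$. As before, if $z\in Z$ then its contribution $4dA$ covers the loss from the moves.
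\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:holes}]
Call a point a \emph{seed} if its cell lies in $Y$. Take a backward path of $\ell$ $\sigma$-holes. For each of its points which is not a seed, add two $\sigma$-parents along different axes which are $\sigma$-holes, and repeat for the new points. This produces a finite set of holes.

Let $Z$ be a maximal family of seeds in this set with pairwise distances greater than $D$. Replace every other seed by a member of $Z$ within distance $D$. Joining points at distance at most $3D$ gives a connected graph $\Gamma$. Order it by putting $Z$ first and the remaining points in order of time.

Let $\psi(x,k)=u\cdot x+c_k$ define $\sigma$ as in Lemma~\ref{l:sweep}(ii), and consider the functions
\[
d\,u_ix_i-\psi(x,k)\qquad\text{for }i\in[d].
\]
Their sum is $-dc_k=O(d)$, and each changes by at most some $A_0=O(d)$ over distance $3D$. The $i$th function increases by at least $1$ on passing to a $\sigma$-parent along an axis other than the $i$th. Define $\chi_i$ by adding $A_0$ to the $i$th function on $Z$, which compensates for the replacement of seeds. Then Lemma~\ref{l:toom} applies with $A=O(d^2)$.

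Apply it to the two ends of the path, or to their replacements. Their times differ by at least $\ell-1-2D$. We obtain a set of some size $s=\Omega(\ell)$ which is connected by steps of length at most $3D$ and comes within distance $D$ of the starting point. It contains $\Omega(s/d^3)$ seeds with pairwise distances greater than $D$. There are $d^{O(s)}$ choices for the set and these seeds. By Lemma~\ref{l:Y}, each choice occurs with probability $\exp(-\Omega(d^2s))$. Summing over $s$ proves the lemma.
\end{proof}

\section{Growth, one slice at a time}\label{s:growth}

In this section $\beta<\beta_\theta$, and $d$ is large and fixed. Constants may now depend on $d$. A function of $R$ is \emph{tiny} if it decays faster than every power of $R$. All probability bounds are uniform over the initial configuration and the damping. Note that faults, bad points and holes are functions of the trajectory $(\eta_t)$ alone.

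For a feasible orientation $\tau$, let $\cB(\tau)$ be the union of $\cB_\sigma$ over all sweeps $\sigma\supseteq\tau$. Thus $\cB(\tau')\subseteq\cB(\tau)$ if $\tau'\supseteq\tau$. A point $(v,n)\in\cB(\tau)$ is \emph{$(\tau,R)$-stuck} if there is no point $(w,n')\in\cB(\tau)$ such that
\begin{itemize}
\item $n-R\le n'<n$, and
\item $w$ is a $\tau$-predecessor of a vertex joined to $v$ by a $\tau$-free path of length at most $R$.
\end{itemize}
There are no $\varnothing$-predecessors, so every point of $\cB(\varnothing)$ is $(\varnothing,R)$-stuck. Lemma~\ref{l:growth} therefore follows from the case $\tau=\varnothing$ of the next result.

\begin{lemma}\label{l:stuck}
For each feasible $\tau$, the probability that $(v,n)$ is $(\tau,R)$-stuck is tiny in $R$, uniformly over all vertices $v$ and times $n\ge2R$.
\end{lemma}

We use downward induction on $|\tau|$, and assume that $R$ is large. Let $S$ be the $\tau$-slice of $v$. If $\sigma\supseteq\tau$, then a $\sigma$-predecessor of a vertex is either a $\tau$-predecessor or is joined to it by a $\tau$-free edge.

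Suppose first that $S$ is finite. Starting from $(v,n)\in\cB_\sigma$, apply Lemma~\ref{l:parent} repeatedly. No vertex is repeated, so within $m$ steps we pass to a $\tau$-predecessor. Hence $(v,n)$ is not stuck. This includes the base of the induction, since a maximal feasible orientation is a sweep.

Now let $S$ be infinite, and translate so that the site of $v$ is the origin. Let
\[
p:=dm^2\qquad\text{and}\qquad\ell(a):=\lfloor a^{1/(8p+16)}\rfloor,
\]
and let $a_0$ be a large constant. Given a starting time $n_0\ge0$, the \emph{age} of a point at time $n'$ is $n'-n_0$. We define two kinds of event.
\begin{itemize}
\item $\mathcal N$: no point with $|x|\le a_0$ and age in $[a_0/2,a_0]$ is wrong.
\item $\mathcal R_a$, for an integer $a>a_0$: no point with $|x|\le a$ and age in $[a/2,a]$ is $(\tau',\ell(a))$-stuck for a feasible $\tau'\supsetneq\tau$, or starts a backward path of $\ell(a)$ $\sigma$-holes for a sweep $\sigma$.
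\end{itemize}
By induction and Lemma~\ref{l:holes}, the probability that $\mathcal R_a$ fails is tiny in $a$. The event $\mathcal N$ provides a nucleus, and the events $\mathcal R_a$ allow it to grow.

\begin{claim}\label{c:cone}
Suppose that $a_0\le n-n_0\le R$, that $\mathcal N$ holds, and that $\mathcal R_a$ holds for all $a_0<a\le n-n_0$. Then $(v,n)$ is not $(\tau,R)$-stuck.
\end{claim}

\begin{proof}
Suppose that it is stuck. With $c(\cdot)$ given by Lemma~\ref{l:refine}, let
\[
\Phi(x,k):=\tfrac12|x|^2+c_k(x).
\]
The \emph{cone} consists of the points with vertex $w\in S$ and age $a\in[a_0/2,n-n_0]$ such that $\Phi(w)\le a$. It contains $(v,n)$. Let $z$ be an earliest point of $\cB(\tau)$ in the cone, with site $y$ and age $a$. Then $|y|\le\sqrt{2a}$, and so $\mathcal N$ implies that $a>a_0$. Write $\ell=\ell(a)$.

We will find an earlier point of $\cB(\tau)$ in the cone. All points used will be within $a^{1/4}$ of $z$ in both space and time. Their vertices, when in $S$, are joined to $v$ by free paths of length $O(\sqrt a)\le R$. Since $(v,n)$ is stuck, we can never step from one of these vertices to a $\tau$-predecessor in $\cB(\tau)$ at these earlier times. So all the steps below stay in $S$.

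Choose a sweep $\sigma\supseteq\tau$ with $z\in\cB_\sigma$. By Lemma~\ref{l:parent}, the point $z$ starts a backward path of $\ell$ points of $\cB_\sigma$, with vertices in $S$. If $|y|\le\sqrt a$, then its second point has $\Phi\le a/2+O(\sqrt a)\le a-J$. That point lies in the cone, a contradiction. So $|y|>\sqrt a$.

Let $\psi:=\psi_y$. Its gradients are $O(\sqrt a)$. It increases by at least $|y|^2-m|y|\ge a/2$ along a free path of length $O(\sqrt a)$ from $v$ to the vertex of $z$. So its largest gradient on a $\tau$-free arc is $\Omega(\sqrt a)$.

There are only $p$ pairs of arcs. By the pigeonhole principle there is a number $\Delta=\Omega(\sqrt a\,\ell^{-2p})$, at most this largest gradient, such that each $\tau$-free arc satisfies
\[
|\nabla\psi|\ge\Delta\qquad\text{or}\qquad|\nabla\psi|\le\Delta/\ell^2.
\]
Call the arcs of the second kind \emph{small}, and let
\[
\tau':=\tau\cup\{\alpha\text{ $\tau$-free}:\nabla\psi(\alpha)\ge\Delta\}\supsetneq\tau.
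\]
The linear map which sends an affine function to its gradients on the small arcs has a right inverse on its image. Its norm is $O(1)$, as there are finitely many sets of arcs. So there is an affine $\psi'$ with $\nabla\psi'=0$ on the small arcs and $\nabla\psi'=\nabla\psi+O(\Delta/\ell^2)$ on all arcs. As $\ell$ is large, \eqref{e:extend} shows that $\tau'$ is an orientation. It is feasible by Lemma~\ref{l:refine}.

Take a sweep $\sigma'\supseteq\tau'$. By $\mathcal R_a$, some point $z_0$ of our backward path is not a $\sigma'$-hole, so $z_0\in\cB(\tau')$. Again by $\mathcal R_a$, the point $z_0$ is not $(\tau',\ell)$-stuck. This gives a point $z_1\in\cB(\tau')$ which is earlier by between $1$ and $\ell$ time steps. It is reached by at most $\ell$ small edges, followed by a step to a $\tau'$-predecessor which is not a $\tau$-predecessor. Therefore
\[
\psi(z_1)\le\psi(z_0)+\Delta/\ell-\Delta\le\psi(z_0)-\Delta/2.
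\]

Make $\ell^{2p+2}$ such moves, ending at a point $z'\in\cB(\tau)$. The total displacement is $O(\ell^{2p+3})\le a^{1/4}$ in both space and time, as promised. Moreover,
\[
\psi(z')\le\psi(z)+O(\ell\sqrt a)-\Omega(\ell^2\sqrt a)\le\psi(z)-2\sqrt a.
\]
Finally,
\[
\Phi(x,k)-\psi(x,k)=\tfrac12|x-y|^2+c_k(x)-c_k(y)-\tfrac12|y|^2.
\]
Since $c$ is Lipschitz, this changes by at most $\sqrt a$ between $z$ and $z'$. Hence $\Phi(z')\le a-\sqrt a$, which is less than the age of $z'$. So $z'$ lies in the cone, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stuck}]
It remains to find a suitable $n_0$. For a given $n_0$, consider the event that there are no birth marks in
\[
\{x:|x|\le a_0+2\}\times[n_0h,(n_0+a_0)h].
\]
Its probability is at least a constant $p_0>0$. Conditioning on it gives another damped process, so our uniform bounds still apply.

If $a_0$ is large, then with conditional probability at least $3/4$ all the events $\mathcal R_a$ hold. Also, with probability at least $3/4$, each of these sites has a death mark in the first quarter of the time interval. In that case $b=0$ at all the points in the definition of $\mathcal N$, so $\mathcal N$ holds. Therefore
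\begin{equation}\label{e:trial}
\PP\Bigl[\mathcal N\cap\bigcap_{a>a_0}\mathcal R_a\Bigr]\ge p_0/2.
\end{equation}

Let $H=\lfloor\sqrt R/2\rfloor$, and take $H$ consecutive blocks of $2H$ time steps, starting at $n-R$. In each block let $n_0$ be the midpoint. Define \emph{restarted} faults, bad points and holes by applying the definitions to the trajectory from the start of the block. Say that the block \emph{succeeds} if the restarted versions of $\mathcal N$ and of $\mathcal R_a$ for $a_0<a\le H$ hold. This depends only on the trajectory during the block. By \eqref{e:trial} and the Markov property, the probability that no block succeeds is at most $(1-p_0/2)^H$.

The restarted and original sets $X$ and $Y$ agree from $L+qJ$ steps after the start of the block. After that time, a point which is a $\sigma$-hole in only one version has a $\sigma$-parent which is a $\sigma$-hole in only that same version. So a disagreement in the second half of the block produces a backward path of $\Omega(H)$ holes in one version. By Lemma~\ref{l:holes}, except with tiny probability, the versions agree at all points with $|x|\le2H$ in the second half of every block. These include all the points on which success depends.

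Finally, except with tiny probability, the original events $\mathcal R_a$ with $H<a\le R$ hold for every block. Claim~\ref{c:cone} then applies to any successful block. This completes the induction, and with it the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Discussion}\label{s:discussion}

Theorem~\ref{t:main} shows that the limit of $2d\rho$ jumps from $0$ to $v_+(\beta_\theta)$, which is about $2.688$ when $\theta=2$. It does not show that $\rho$ is discontinuous in any fixed dimension. Our argument needs some slack in the equal-area condition, and so gives no information in a window of width $o(1/d)$ around $\lambda_c$.

\begin{question}
For fixed $\theta\ge2$ and large $d$, is $\rho(\lambda_c)>0$?
\end{question}

We have also kept $\theta$ fixed. As $\theta\to\infty$ one has $\beta_\theta\sim2\theta$ and $\beta^{\rm mf}_\theta\sim\theta$. This suggests that, for large thresholds, survival requires a site to be eligible from half of its neighbours alone.

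\begin{question}
If $\theta/d\to\alpha\in(0,1)$, does $\lambda_c/(1+\lambda_c)$ tend to $\alpha$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris. Majority bootstrap percolation on the hypercube. \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.
\bibitem{BS} P. Berman and J. Simon. Investigations of fault-tolerant networks of computers. In \emph{Proc. STOC}, 1988.
\bibitem{CD} S. Chatterjee and R. Durrett. A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. \emph{Stochastic Process. Appl.} 123 (2013).
\bibitem{CEGK} M. Collares, J. Erde, A. Geisler and M. Kang. Universal behaviour of majority bootstrap percolation on high-dimensional geometric graphs. arXiv preprint, 2024.
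\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).
\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22 (1994).
\bibitem{FS} L. R. Fontes and R. H. Schonmann. Threshold $\theta\ge2$ contact processes on homogeneous trees. \emph{Probab. Theory Related Fields} 141 (2008).
\bibitem{Gacs} P. G\'acs. A new version of Toom's proof. Technical report, Boston University, 1995.
\bibitem{Hak} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279 (1965).
\bibitem{Har} I. Hartarsky. Bootstrap percolation, probabilistic cellular automata and sharpness. \emph{J. Stat. Phys.} 187 (2022).
\bibitem{KP} V. Koval and Y. Peres. The tower transition in majority bootstrap percolation. arXiv:2611.33087, 2026.
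\bibitem{KRU} S. Kudekar, T. Richardson and R. Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{Mor} R. Morris. Zero-temperature Glauber dynamics on $\Z^d$. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{MS} T. Mountford and R. H. Schonmann. The survival of large dimensional threshold contact processes. \emph{Ann. Probab.} 37 (2009).
\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. In \emph{Proc. FOCS}, 2005.
\bibitem{Sch} R. H. Schonmann. On the behavior of some cellular automata related to bootstrap percolation. \emph{Ann. Probab.} 20 (1992).
\bibitem{Toom} A. L. Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980.
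\bibitem{Wal} S. Walzer. Peeling close to the orientability threshold: spatial coupling in hashing-based data structures. In \emph{Proc. SODA}, 2021.
\bibitem{WLE} C.-J. Wang, D.-J. Liu and J. W. Evans. Schloegl's second model for autocatalysis on hypercubic lattices: dimension dependence of generic two-phase coexistence. \emph{Phys. Rev. E} 85 (2012).
\end{thebibliography}
\end{document}
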